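\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\yj}{\langle y\rangle}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\cb}{\mathbf{c}}

\title[Radial type I blowup for the Keller-Segel system]
{Classification of radial type I blowup for the Keller-Segel system in dimensions $d\ge3$}
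\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the type I singularities at the origin of nonnegative radial solutions to the parabolic-elliptic Keller-Segel system in $\Rb^d$, $d\ge3$. Unless the solution is constant in space, the singularity is isolated, and its final profile is asymptotic to one of
$$\frac{L}{r^2},\qquad c_d\,\frac{|\log r|^{\frac{d-2}{d}}}{r^2},\qquad C\,r^{-\frac{2kd}{2k+d}}\quad\Big(k\in\mathbb N,\ k>\frac{d}{d-2}\Big).$$
The logarithmic behavior, first constructed by Nguyen, Nouaili and Zaag, occurs only for $d=3,4$, and $c_d$ does not depend on the solution. In each case we obtain an equivalent of the solution in a full space-time neighborhood of the singularity. We also realize every non-self-similar behavior in this list on a Lipschitz graph of initial data of finite codimension, which contains smooth compactly supported functions.
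\end{abstract}

\maketitle

\section{Introduction.}

This paper concerns the singularities of the Keller-Segel system
\begin{equation}\label{KS}
\pa_tu=\Delta u-\nabla\cdot(u\nabla\Kc_u),\qquad -\Delta\Kc_u=u,\qquad x\in\Rb^d,\quad d\ge3,
\end{equation}
a model for chemotaxis \cite{KS} and for self-gravitating particles. All our solutions are nonnegative and radial, with bounded initial data $u_0$. With $r=|x|$ and $\Delta_j=\pa_r^2+\frac{j-1}{r}\pa_r$, the system reads
\begin{equation}\label{eq:u}
u_t=\Delta_du+\frac{m}{r^{d-1}}u_r+u^2,\qquad m(r,t)=\int_0^ru(\zeta,t)\zeta^{d-1}d\zeta .
\end{equation}
There is a unique classical solution, which exists as long as it remains bounded and which conserves mass if $u_0\in L^1$; see \cite{SW,CS}. Suppose that its maximal time $T$ is finite. A point is a \emph{blowup point} if $u$ is unbounded in each of its neighborhoods as $t\to T$. The blowup is of \emph{type I} if the function
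\begin{equation}\label{def:w}
w(y,s)=(T-t)u(r,t),\qquad y=\frac{r}{\sqrt{T-t}},\qquad s=-\log(T-t),
\end{equation}
is bounded, and of type II otherwise.

\subsection{What is known}\

\smallskip\noindent\textbf{Singularities in the nonlinear heat equation.}
For $u_t=\Delta u+u^2$ in low dimensions, the rescaled solution tends to $1$ at a blowup point. Filippas-Kohn \cite{FK}, Herrero-Vel\'azquez \cite{HV} and Vel\'azquez \cite{Vel} showed that one eigenspace of the linearized operator governs this convergence. The zero eigenvalue leads to a logarithmic correction of the parabolic scale, and the negative eigenvalues lead to flatter profiles. Solutions with prescribed behavior were built by Bricmont-Kupiainen \cite{BK} and Merle-Zaag \cite{MZ}.

\smallskip\noindent\textbf{Singularities in the Keller-Segel system.}
For $d\ge3$, system \eqref{KS} has backward self-similar solutions $(T-t)^{-1}W(r/\sqrt{T-t})$ with nonconstant profile $W$ \cite{HMV,BCKSV,NWZ}. Their stability is studied in \cite{GS,CZ,LZ,LSZ}. There are also radial type II solutions; see \cite{CGMN,HQSW}. Giga-Mizoguchi-Senba \cite{GMS} proved that $w$ converges to a self-similar profile when the blowup is of type I and the origin is the only blowup point. For radially nonincreasing solutions, the final profile was studied by Souplet-Winkler \cite{SW}, Bai-Zhou \cite{BZ} and Chabi-Souplet \cite{CS}. The last paper shows that, for nonincreasing type I solutions blowing up only at the origin, the limit $W$ is nonconstant, $u$ is equivalent to the self-similar solution near $(0,T)$, and $u(r,T)\sim Lr^{-2}$.

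Without monotonicity the limit can be the constant $1$. To our knowledge, only examples of this situation were available. Following a question of Brenner \emph{et al.} \cite{BCKSV}, Nguyen-Nouaili-Zaag \cite{NNZ} constructed for $d=3,4$ a solution with final profile $c_d|\log r|^{\frac{d-2}{d}}r^{-2}$. They conjectured that this mechanism is absent for $d\ge5$ and that other scales exist. Liu-Wang-Zhou \cite{LWZ} then constructed, for $d=3$, solutions concentrating at the scales $(T-t)^{\frac13+\frac1{2k}}$ with $k\ge4$. Collot-Zhang \cite{CZ} conjectured that the known mechanisms exhaust radial blowup; see also the discussion in \cite{LSZ}.

\subsection{Main result}
We determine all radial type I behaviors at the origin. Set
$$\ell=\frac{d}{d-2},\qquad\alpha=\frac1{2\ell}=\frac12-\frac1d,\qquad \nu_k=1+\frac{2k}{d},\qquad\gamma_k=\frac{2k}{\nu_k}=\frac{2kd}{2k+d}.$$
The number $\ell$ is an integer only for $d=3,4$. We have $\gamma_\ell=2$, and $\gamma_k$ increases to $d$. For $k\in\mathbb N$, let $\phi_k$ be the even polynomial with leading term $\nu_ky^{2k}$ such that $\Delta_d\phi_k-\alpha y\phi_k'+2\alpha k\phi_k=0$. For $k\ge1$, define
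\begin{equation}\label{def:F}
F_k(\xi)=\frac1{1+\nu_kZ},\qquad\text{where } Z=Z(\xi)\ge0\text{ solves }\ Z(1+Z)^{2k/d}=\xi^{2k}.
\end{equation}

\begin{theorem}[Classification of type I blowup]\label{th:1}
Let $d\ge3$, and let $u\not\equiv(T-t)^{-1}$ be a nonnegative radial type I solution of \eqref{KS} for which the origin is a blowup point. Then the origin is an isolated blowup point, the limit $u^*(r)=\lim_{t\to T}u(r,t)$ exists for small $r>0$, and exactly one of the following alternatives holds.

\smallskip\noindent\textup{(A) (Self-similar blowup)} There are a nonconstant self-similar profile $W$ and $L>0$ such that
$$u(r,t)=\frac{1+o(1)}{T-t}\,W\Big(\frac r{\sqrt{T-t}}\Big)\ \text{ as }(r,t)\to(0,T),\qquad u^*(r)\sim\frac L{r^2}\ \text{ as }r\to0.$$

\smallskip\noindent\textup{(B) (Flat blowup of order $k$)} There are an integer $k\ge\ell$ and $\kappa>0$ such that, with
\begin{equation}\label{def:A}
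\begin{aligned}
A(s)&=\kappa/s,&\omega(r,t)&=\kappa/|\log(T-t+r^2)|&&\text{if }k=\ell,\\
A(s)&=\kappa e^{(1-2\alpha k)s},&\omega(r,t)&=\kappa&&\text{if }k>\ell,
\end{aligned}
\end{equation}
the following statements hold.
\begin{itemize}
\item[(i)] \textup{(Inner expansion)} $w(y,s)=1-A(s)\phi_k(y)+o(A(s))$ as $s\to\infty$, locally uniformly in $y$.
\item[(ii)] \textup{(Intermediate profile)} As $(r,t)\to(0,T)$,
\begin{equation}\label{macro}
u(r,t)=\frac{1+o(1)}{T-t}\,F_k\bigg(\frac{r\,\omega(r,t)^{1/2k}}{(T-t)^{1/\gamma_k}}\bigg).
\end{equation}
\item[(iii)] \textup{(Final profile)} $u^*(r)\sim\nu_k^{-1}\,\omega(r,T)^{-1/\nu_k}\,r^{-\gamma_k}$ as $r\to0$.
\end{itemize}
The order $k=\ell$ is possible only for $d=3,4$. In that case $\kappa$ is universal:
$$
\kappa=\frac1{3188160},\quad u^*(r)\sim4\sqrt[3]{3690}\,\frac{|\log r|^{1/3}}{r^2}\quad(d=3);\qquad
\kappa=\frac1{4608},\quad u^*(r)\sim48\,\frac{|\log r|^{1/2}}{r^2}\quad(d=4).
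$$
If $u_0\in L^1(\Rb^d)$, then the origin is the only blowup point, and in case \textup{(B)} we also have
\begin{equation}\label{global}
\sup_{y\ge0}\big|w(y,s)-F_k\big(A(s)^{1/2k}y\big)\big|\to0\quad\text{as }s\to\infty.
\end{equation}
\end{theorem}

Our second result shows that every order occurs. Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\begin{theorem}[Existence and stability of flat blowup]\label{th:2}
Let $d\ge3$ and let $k\ge\ell$ be an integer. Let $a_0>0$ be small and $r_*=a_0^{-1/(2k+1)}$. Denote by $\Gc$ the set of continuous radial $g\in L^1(\Rb^d)$ such that
$$|g-1+a_0\phi_k|\le a_0^2\quad\text{for }r\le2r_*,\qquad0\le g\le1\quad\text{for }r\ge2r_*.$$
There is a map $\cb=(c_0,\dots,c_{k-1}):\Gc\to\Rb^k$, Lipschitz for the $L^\infty$ norm, with the following property. For each $g\in\Gc$ the function
\begin{equation}\label{data}
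u_0=g-a_0\,\chi(r/r_*)\sum_{j=0}^{k-1}c_j\phi_j,\qquad \cb=\cb(g),
\end{equation}
is nonnegative, and the corresponding solution has a flat type I blowup of order $k$ at $T=1$, at the origin only. In particular, every order $k\ge\ell$ is realized by some nonnegative $u_0\in C_c^\infty(\Rb^d)$.
\end{theorem}

\begin{remark}[Comparison with earlier results]
The existence theorem of \cite{NNZ} corresponds to the case $k=\ell$ of Theorem \ref{th:2}; in the notation of that paper, $1/\kappa=\ell^{\ell+1}B_\ell$. Formula \eqref{macro} is more precise than its conclusions, since it controls the relative error at all scales. Theorem \ref{th:1} shows that this is the only logarithmic behavior in the radial type I class and that there is none for $d\ge5$. More generally, it proves the type I part of the conjecture of \cite{CZ}. For $d=3$ and $k\ge4$, existence with the intermediate profile is due to \cite{LWZ}, where higher dimensions and a stable manifold are mentioned as possible extensions. Alternative (A) extends the space-time asymptotics of \cite{CS} in $\Rb^d$ to nonmonotone solutions. Finally, Theorem \ref{th:1} makes no assumption on the mass or on the rest of the blowup set. In the type I case, it therefore gives a negative answer to the question in \cite[Remark 3.1(i)]{CS} of whether a nonconstant nonincreasing solution can blow up everywhere.
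\end{remark}

\begin{remark}[Co-dimensional stability]
The set $\Gc$ has nonempty interior for the $L^\infty$ norm among nonnegative continuous radial integrable functions, and $g$ is essentially arbitrary for $r\ge2r_*$. The data \eqref{data} form a Lipschitz graph of codimension $k$ on which the blowup time is fixed. The mode $\phi_0$ corresponds to a change of that time, which agrees with the count $\ell-1$ in \cite{NNZ}. For $k>\ell$, scaling produces every value of $\kappa>0$.
\end{remark}

\begin{remark}[Related problems]
We do not treat nonradial or type II solutions, and we do not classify the profiles $W$ in (A). In particular, the nonradial stability expected in \cite{NNZ} is not proved here.
\end{remark}

\subsection{Strategy of the analysis}\

\smallskip\noindent- \emph{Particle paths.} For a type I solution, the mass enclosed by a particle moving with the drift is almost conserved. The resulting error in the speed is $O((T-t)^{-1/2})$, which is integrable. This gives a one-sided bound on the drift in self-similar variables, so that information travels outwards. It replaces the monotonicity assumptions and the control of the initial data in earlier works.

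\smallskip\noindent- \emph{The inner region.} The average of $w-1$ over balls solves a linear equation with a bounded potential. We show that its Dirichlet quotient converges to an eigenvalue, as in Foias-Saut \cite{FS}. This selects the order $k$.

\smallskip\noindent- \emph{The intermediate region.} One barrier carries the inner expansion out to $y\sim A^{-1/2k}$. No semigroup or spectral information on the operator linearized around $F_k$ is needed.

\smallskip\noindent- \emph{The outer region.} At fixed $r$, the last stage of the evolution is a vanishing viscosity problem, which we control up to $t=T$. The division into three regions follows \cite{HV,Vel}. Our last step plays the role that the nondegeneracy theorem of Giga-Kohn \cite{GK} plays there.

\smallskip\noindent- \emph{Existence.} We use a topological argument as in \cite{BK,MZ,NNZ}. It is enough to trap the solution in a cone around one eigenfunction, since Theorem \ref{th:1} then supplies the asymptotics.

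\smallskip
Section \ref{sec:profile} introduces the linearized operator and the profiles, and Section \ref{sec:apriori} contains the a priori estimates. Theorems \ref{th:1} and \ref{th:2} are proved in Sections \ref{sec:control} and \ref{sec:exist}.

\section{Linearized problem and blowup profiles}\label{sec:profile}

\subsection{The partial mass setting}
The function $m$ is nondecreasing in $r$ and satisfies
\begin{equation}\label{eq:m}
m_t=m_{rr}-\frac{d-1}rm_r+\frac m{r^{d-1}}m_r=r^{d-1}u_r+\frac m{r^{d-1}}m_r.
\end{equation}
Let $\Mc f(y)=dy^{-d}\int_0^yf(\zeta)\zeta^{d-1}d\zeta$ be the average of $f$ over the ball of radius $y$. Its inverse is $1+\frac1dy\pa_y$. It commutes with $y\pa_y$, and $\Mc\Delta_df=\Delta_{d+2}\Mc f=df_y/y$. We write $\yj=\sqrt{1+y^2}$ and
$$v=\Mc w,\qquad p=w-1,\qquad q=v-1,\qquad\beta=\Big(\frac12-\frac vd\Big)y=\Big(\alpha-\frac qd\Big)y,\qquad\Dc_j=\pa_s-\Delta_j+\beta\pa_y.$$
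Equations \eqref{eq:u} and \eqref{eq:m} become
\begin{equation}\label{eq:pq}
\Dc_dp=p+p^2=wp,\qquad\Dc_{d+2}\,q=q+q^2.
\end{equation}
Since $p=q+\frac1dyq_y$, the second equation can also be written
\begin{equation}\label{eq:q}
q_s=(1-H)q+pq,\qquad H=-\Delta_{d+2}+\alpha y\pa_y,\qquad pq=q^2+\frac1{2d}y\pa_y(q^2).
\end{equation}

\subsection{Spectral properties of $H$}
Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the scalar product and the norm of $L^2_\rho(\Rb_+)$, where $\rho=y^{d+1}e^{-\alpha y^2/2}$. The operator $H$ is self-adjoint, with simple eigenvalues $2\alpha k$, $k\in\mathbb N$. The eigenfunctions are the polynomials $\varphi_k=\Mc\phi_k=y^{2k}+\cdots$. Integrating $(y\rho)'=(d+2-\alpha y^2)\rho$ against $f^2$ gives
\begin{equation}\label{hardy}
\|\yj f\|^2\le C\big(\|f\|^2+\langle Hf,f\rangle\big).
\end{equation}

We need the sign and the value of $b_k=\langle\phi_k\varphi_k,\varphi_k\rangle/\|\varphi_k\|^2$ for $k=\ell$. These were found in \cite{NNZ}, and we repeat the computation in our normalization. With $z=y^2/\ell$ we have $\varphi_n=\ell^nG_n(z)$, where the rescaled Laguerre polynomials $G_n$ satisfy
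$$G_n=\sum_{j\le n}(-1)^{n-j}a_{n,j}z^j,\qquad z^n=\sum_{j\le n}a_{n,j}G_j,\qquad a_{n,j}=\binom nj\prod_{i=j+1}^n(4i+2d).$$
Thus $b_\ell$ is $\ell^\ell$ times the coefficient of $G_\ell$ in $(1+\frac1dz\pa_z)G_\ell^2$. For $d=4$ we have $G_2=z^2-32z+192$, and this polynomial is $2z^4-112z^3+2112z^2+\cdots$. For $d=3$ we have $G_3=z^3-54z^2+756z-2520$, and it is $3z^6-288z^5+10332z^4-173376z^3+\cdots$. Hence
\begin{equation}\label{bell}
\begin{aligned}
b_2&=4\,(2\cdot2880-112\cdot60+2112)=4608&&(d=4),\\
b_3&=27\,(3\cdot343200-288\cdot5720+10332\cdot88-173376)=3188160&&(d=3).
\end{aligned}
\end{equation}

\subsection{The profiles}
We omit the index $k$ when no confusion can arise. Let $Q=1/(1+Z)$. Differentiating \eqref{def:F} gives $(\frac1\gamma-\frac Qd)\xi Z'=Z$, and therefore
\begin{equation}\label{eq:F}
Q=\Mc F,\qquad\Big(\frac1\gamma-\frac Qd\Big)\xi F'=F^2-F.
\end{equation}
The function $F$ is decreasing. It satisfies $F=1-\nu\xi^{2k}+O(\xi^{4k})$ near $0$, $F\sim\nu^{-1}\xi^{-\gamma}$ at infinity, and
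\begin{equation}\label{est:F}
|1-F|+|\xi F'|+|\xi^2F''|\le C\min(1,\xi^{2k}),\qquad|\xi F'|\le CF.
\end{equation}

Next, let $V_c$ be the stationary solution of the equation for $v$ with central value $c$:
$$V''+\Big(\frac{d+1}y-\frac y2+\frac{yV}d\Big)V'-V+V^2=0,\qquad V(0)=c,\quad V'(0)=0,$$
and let $W_c=V_c+\frac1dyV_c'$. Call $c$ \emph{admissible} if $c\ne1$ and $V_c$ is defined and positive on $[0,\infty)$. The corresponding functions $W_c$ are the nonconstant self-similar profiles. We use the following known fact (see \cite[Section 1]{CS} and the references there): for admissible $c$,
\begin{equation}\label{decayW}
W_c>0,\qquad y^2W_c(y)\to L_c\in(0,\infty)\quad\text{as }y\to\infty.
\end{equation}
It follows that $y^2V_c\to\ell L_c$.

\begin{lemma}\label{lem:inj}
The map $c\mapsto L_c$ is injective on the set of admissible values.
\end{lemma}
\begin{proof}
If $c\neq c'$, then $f=V_c-V_{c'}$ tends to $0$ at infinity and solves
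$$f''-\big(\tfrac y2+O(y^{-1})\big)f'-\big(1+O(y^{-2})\big)f=0.$$
The function $y^{-2}+y^{-3}$ is a subsolution for large $y$. Choose a large $R$ with $f(R)\ne0$, say $f(R)>0$. By the maximum principle, $f\ge\eta y^{-2}$ on $[R,\infty)$ for some $\eta>0$. Hence $L_c>L_{c'}$.
\end{proof}

\section{A priori estimates}\label{sec:apriori}

In this section and the next, $u$ satisfies the assumptions of Theorem \ref{th:1}, and $0<w\le M$ for $t>0$. We fix $t_1\in(0,T)$ with $u(\cdot,t_1)\not\equiv(T-t_1)^{-1}$ and consider only times $t\ge t_1$. Constants may depend on $u$ and $t_1$. By parabolic regularity, $v$ and all its derivatives are bounded on bounded sets of $y$, uniformly in $s$.

\subsection{Particle paths}

\begin{lemma}[Almost conservation of mass]\label{lem:path}
The derivative $w_y$ is bounded. Moreover, there is $C_*>0$ with the following property. Let $r(t)$ solve $\dot r=-m(r,t)/r^{d-1}$ with $r(t_0)=r_0>0$, and let $(y_0,s_0)$ correspond to $(r_0,t_0)$. Then for $t_0\le t<T$,
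\begin{equation}\label{path}
|m(r(t),t)-m(r_0,t_0)|\le\frac{C_*r_0^{d-1}}{\sqrt{T-t}},\qquad\Big|\frac{r(t)^d}{r_0^d}-1+\frac{t-t_0}{T-t_0}\,v(y_0,s_0)\Big|\le\frac{C_*}{y_0}.
\end{equation}
In particular,
\begin{equation}\label{drift}
q\le C_*/y,\qquad\beta\ge\alpha y-C_*.
\end{equation}
\end{lemma}
\begin{proof}
As a function of $Y\in\Rb^d$, $w$ solves a heat equation with bounded right-hand side and drift $(\frac12-\frac vd)Y$. This vector field is uniformly Lipschitz, because $yv_y=d(w-v)$ is bounded. In coordinates that follow one of its integral curves, the drift is bounded on the unit ball. The interior gradient estimate then gives $|w_y|\le C$, that is, $|u_r|\le C(T-t)^{-3/2}$.

The path stays in $(0,r_0]$ for $t<T$. By \eqref{eq:m}, along it we have
$$\frac d{dt}m=r^{d-1}u_r,\qquad\frac d{dt}r^d=-d\,m.$$
Integrating these two identities, and using $d\,(T-t_0)\,m(r_0,t_0)=r_0^dv(y_0,s_0)$, we obtain \eqref{path}. Letting $t\to T$ and using $r(t)>0$ gives \eqref{drift}.
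\end{proof}

The next lemma turns local bounds into global ones. It applies to any solution of \eqref{eq:pq}.

\begin{lemma}[Polynomial bound]\label{lem:poly}
Given $M,\Gamma,R_0\ge0$, the following holds for $N$ large and then $R$ large. Suppose that on a time interval $[s_1,s_2]$ we have $0\le w\le M$ and $\beta\ge\alpha y/2$ for $y\ge R_0$. Let $a(s)>0$ satisfy $a'\ge-\Gamma a$. If the inequality
$$|p(y,s)|\le a(s)\max(1,y/R)^N$$
holds for $s=s_1$ and for $y\le R$, then it holds on $\Rb_+\times[s_1,s_2]$, and so does the same bound for $q$.
\end{lemma}
\begin{proof}
For $y\ge R$, the function $\bar p=a(y/R)^N$ satisfies
$$\Dc_d\bar p-w\bar p\ge\Big(-\Gamma-\frac{N(N+d)}{R^2}+\frac{\alpha N}2-M\Big)\bar p>0.$$
We conclude by the maximum principle for $\Dc_dp=wp$, and by $q=\Mc p$.
\end{proof}

\subsection{Convergence in self-similar variables}
The following proposition is due to \cite{GMS} when the origin is the only blowup point; see also \cite{CS}. We follow the method of \cite{GMS} and use Lemma \ref{lem:path} to remove that assumption.

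\begin{proposition}\label{prop:conv}
As $s\to\infty$, $w(\cdot,s)$ converges locally uniformly to $0$, to $1$, or to $W_c$ for an admissible $c$.
\end{proposition}

We use the zero number theorem for radial solutions (\cite[Theorem 2.1]{CP}, \cite[Section 52]{QS}) in the following form. Let $f$ be a radial solution of a linear heat equation with smooth radial drift and potential in a closed ball, and assume that $f$ does not vanish on the lateral boundary. Then the number of zeros of $f(\cdot,t)$ is finite after the initial time, is nonincreasing, and drops whenever $f(0,t)=0$. (A radial drift is removed by multiplying $f$ by a positive function.) In particular, $f(0,t)$ eventually does not vanish.

\begin{proof}
\emph{Step 1: a dichotomy.} We claim that either
\begin{itemize}
\item[(a)] $v(y,s)>1/2$ for all $y\ge4C_*$ and all $s$, or
\item[(b)] $m(r,t)$ has a finite limit $m^*(r)$ as $t\to T$, for all small $r>0$.
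\end{itemize}
If (a) fails at $(y_0,s_0)$, then \eqref{path} shows that the corresponding path stays above $r_1=4^{-1/d}r_0$. Hence $m\le C(T-t)^{-1/2}$ for $r\le r_1$. On $[r_1/2,r_1]$, \eqref{eq:m} is thus a linear equation whose drift is $O((T-t)^{-1/2})$. For $K$ large, both functions
$$\big(r_1-r+K\sqrt{T-t}\big)^{-1},\qquad\big(r-r_1/2+K\sqrt{T-t}\big)^{-1}$$
are supersolutions. Indeed, each satisfies $f_t=\frac{Kf^2}{2\sqrt{T-t}}$, $|f_r|=f^2$ and $f_{rr}\le\frac{2f^2}{K\sqrt{T-t}}$. A large multiple of their sum dominates $m$. So $m$ is bounded at $r=3r_1/4$, hence also for smaller $r$, and (b) follows from interior estimates.

\emph{Step 2: $v(0,s)$ converges.} Suppose not, and take $c\ne1$ strictly between its lower and upper limits. In case (b), we also require that $m^*$ does not coincide near $0$ with $L_cr^{d-2}/(d-2)$ if $c$ is admissible. By Lemma \ref{lem:inj} this excludes at most one value of $c$. We find a curve on which $v-V_c\ne0$ for large $s$.
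\begin{itemize}
\item If $c$ is not admissible, then $V_c$ vanishes or exceeds $M$ at some $y_1$, since the ODE is linear in $V'$. We take $y=y_1$.
\item If $c$ is admissible and (a) holds, we take $y=y_1$ with $y_1$ large, using \eqref{decayW}.
\item If $c$ is admissible and (b) holds, the partial mass of the self-similar solution with profile $W_c$ tends to $L_cr^{d-2}/(d-2)$ as $t\to T$. We take a fixed radius $r$ at which this differs from $m^*(r)$.
\end{itemize}
The difference $v-V_c$ solves a linear equation in dimension $d+2$, in the variables $(y,s)$ as well as in $(r,t)$. By the zero number theorem, $v(0,s)\ne c$ for large $s$. This contradicts the choice of $c$.

\emph{Step 3: conclusion.} Let $c=\lim v(0,s)$, and let $\bar v$ be any limit of $v(\cdot,s_i+\cdot)$ with $s_i\to\infty$. It is a smooth solution with $\bar v(0,s)\equiv c$. It is analytic in the space variable, because the equation for $v$ in $\Rb^{d+2}$ has an analytic nonlinearity \cite{Fr}. Its Taylor coefficients, defined by $\bar v=\sum\bar v_j(s)y^{2j}$, satisfy
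$$\bar v_j'=(2j+2)(2j+2+d)\,\bar v_{j+1}+P_j(\bar v_0,\dots,\bar v_j)$$
for some polynomials $P_j$. By induction they do not depend on $s$, so $\bar v=V_c$. Since $\bar v\ge0$, either $c\in\{0,1\}$ or $c$ is admissible. The convergence holds in $C^1_{\rm loc}$, so $w\to W_c$.
\end{proof}

\section{Control of the solution in the three regions}\label{sec:control}

\subsection{The inner region}

\begin{proposition}[Inner expansion]\label{prop:inner}
Assume that $w\to1$ locally uniformly. Then there are an integer $k\ge\ell$ and $\kappa\ne0$ such that, with $A$ as in \eqref{def:A},
$$p/A\to-\phi_k,\qquad q/A\to-\varphi_k\qquad\text{locally uniformly and in }L^2_\rho.$$
If $k=\ell$, then $\kappa=1/b_\ell$.
\end{proposition}
\begin{proof}
We regard \eqref{eq:q} as a linear equation with the bounded potential $p$. Interior estimates give, for every $R$,
\begin{equation}\label{interior}
\sup_{y\le R}|p(y,s)|\le C_R\sup_{s-1\le s'\le s}\|q(s')\|.
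\end{equation}
The functions $q$, $yq_y$ and $\Delta_{d+2}q=dw_y/y$ are bounded, which justifies the computations below.

\emph{Step 1: the Dirichlet quotient.} As long as $q\not\equiv0$, set $\Lambda=\langle Hq,q\rangle/\|q\|^2$. Then
\begin{equation}\label{lognorm}
(\log\|q\|)'=1-\Lambda+\frac{\langle pq,q\rangle}{\|q\|^2}.
\end{equation}
Moreover $\frac12\Lambda'\|q\|^2=\langle(H-\Lambda)q,q_s\rangle=-\|(H-\Lambda)q\|^2+\langle(H-\Lambda)q,pq\rangle$, and therefore
\begin{equation}\label{Lambda}
\Lambda'\le-\operatorname{dist}(\Lambda,2\alpha\mathbb N)^2+\frac{\|pq\|^2}{\|q\|^2}.
\end{equation}
Since $p$ is bounded, $\Lambda'\le C$. By \eqref{lognorm} and the choice of $t_1$, the norm $\|q\|$ never vanishes, and
\begin{equation}\label{lower}
\|q(s)\|\ge e^{-Cs^2}\quad\text{for large }s.
\end{equation}
We have $\sup_y|p|/\yj\to0$, so \eqref{hardy} gives $\|pq\|^2\le o(1)(1+\Lambda)\|q\|^2$. Thus, near any fixed level outside $2\alpha\mathbb N$, $\Lambda'$ is bounded above by a negative constant for large $s$. It follows that $\Lambda$ has a limit in $2\alpha\mathbb N\cup\{\infty\}$.

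\emph{Step 2: the limit is finite.} Otherwise \eqref{lognorm} gives $\|q\|\le Ce^{-s}$. By \eqref{interior}, \eqref{drift} and Lemma \ref{lem:poly}, $|p|\le Ce^{-s}\yj^N$. Splitting the integral at $y=s^2$ and using \eqref{lower}, we get
$$\|pq\|^2\le Ce^{-2s}s^{4N}\|q\|^2+Ce^{-\alpha s^4/4}\le Ce^{-s}\|q\|^2.$$
Then $\Lambda$ is bounded by \eqref{Lambda}, which is a contradiction. Hence $\Lambda\to2\alpha k$ for some $k$, and $(\log\|q\|)'\to1-2\alpha k$. Since $\|q\|\to0$, we have $k\ge\ell$.

\emph{Step 3: one mode dominates.} We can now apply \eqref{interior} and Lemma \ref{lem:poly} with $a$ equal to a multiple of $\|q\|$. This gives
\begin{equation}\label{polyq}
|p|+|q|\le C\|q(s)\|\yj^N.
\end{equation}
For $s_i\to\infty$, the sequence $q(\cdot,s_i+\cdot)/\|q(s_i)\|$ is thus precompact in $C^1_{\rm loc}$ and in $L^2_\rho$, locally uniformly in time. Any limit $\hat q$ solves $\hat q_s=(1-H)\hat q$ with $\|\hat q(s)\|=e^{(1-2\alpha k)s}$. This forces $\hat q(0)=\pm\varphi_k/\|\varphi_k\|$. Consequently, $a=-\langle q,\varphi_k\rangle/\|\varphi_k\|^2$ does not vanish for large $s$, and $q/a\to-\varphi_k$, $p/a\to-\phi_k$. Projecting \eqref{eq:q} and using \eqref{polyq}, we find
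$$a'=(1-2\alpha k)a-(b_k+o(1))a^2.$$
If $k=\ell$, then $(1/a)'\to b_\ell>0$ by \eqref{bell}, so $a\sim1/(b_\ell s)$. If $k>\ell$, then $a$ is integrable, so $ae^{(2\alpha k-1)s}$ has a finite nonzero limit.
\end{proof}

\subsection{The intermediate region}

\begin{proposition}[Intermediate profile]\label{prop:mid}
In Proposition \ref{prop:inner} we have $\kappa>0$, and $w(y,s)-F_k(\xi)\to0$ uniformly on bounded sets of $\xi=A^{1/2k}y$.
\end{proposition}
\begin{proof}
Set
$$h=|A|y^{2k},\qquad\hat h=\min(1,h),\qquad\psi=Ke^{-N(\alpha-\frac1{4k})s}y^N,$$
where $N>2k$ and $K$ are large. The function $\psi$ will absorb our lack of information at the starting time. By \eqref{drift},
\begin{equation}\label{psi}
\Dc_j\psi\ge\frac N{8k}\psi\qquad\text{for }y\ge R(N),\quad j=d,\,d+2.
\end{equation}
On a set where $h$ is bounded we have $y\le Cse^{(\alpha-\frac1{2k})s}$. Hence $\psi\to0$ uniformly on such a set as $s\to\infty$.

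\emph{Step 1: the sign of $\kappa$.} Suppose that $\kappa<0$, so that $k>\ell$. Take $N>8k\nu$ and $R$ large. By Proposition \ref{prop:inner}, $q>h/2$ at $y=R$ for $s\ge s_1$, with $s_1$ large. Choose $K$ so that $\underline q=h/2-\psi<-1$ for $y\ge R$ at time $s_1$. Note that $\underline q\to-\infty$ as $y\to\infty$.

Consider a first point in $\{y>R\}$ where $q=\underline q$. There we have $-qh\le2\psi$, because $q\ge-1$ and $q<0$ implies $h<2\psi$. Since $\Dc_{d+2}h\le h-\frac{2k}dqh$, we obtain at this point
$$\Dc_{d+2}\,\underline q\le\underline q+\Big(\nu-\frac N{8k}\Big)\psi<q+q^2=\Dc_{d+2}\,q.$$
This is impossible at a first contact. Hence $q\ge h/2-\psi$ for $y\ge R$ and $s\ge s_1$. On the curve $h=1$ this contradicts \eqref{drift}. So $\kappa>0$, and $h=\xi^{2k}$.

\emph{Step 2: the remainder.} Let $\vep=w-F(\xi)$. We have $A'/A=1-2\alpha k-\sigma$, where $\sigma=1/s$ if $k=\ell$ and $\sigma=0$ otherwise. By \eqref{eq:pq} and \eqref{eq:F},
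$$\Dc_d\,\vep=\big(1+\vep+2(F-1)\big)\vep+\Big(\frac{\Mc\vep}d+\frac\sigma{2k}\Big)\xi F'+\Delta_d\big[F(\xi)\big].$$
The function $\vep$ is bounded, and $\sigma\le hy^{-2k}/\kappa$. So \eqref{est:F} gives, for $y\ge1$,
\begin{equation}\label{eq:eps}
|\Dc_d\,\vep|\le|\vep|+C_0\Big[\min(1,|\vep|)\,|\vep|+\hat h\big(|\vep|+|\Mc\vep|\big)+hy^{-2}\Big].
\end{equation}

\emph{Step 3: the barrier.} Fix $J=8(1+3C_0)$, $N\ge8k(1+4C_0)$ and $0<\eta\le2^{-J}$. For $y\ge R$, where $R=R(\eta)\ge4$ is large, put
$$\theta=h(1-y^{-1/2}),\qquad E=\eta\,\theta(1+\theta)^J.$$
Then $h/2\le\theta\le h$ and $\min(1,E)\le\hat h$. Also $\theta/(1+\theta)\ge\hat h/4$, and $\sigma\le\min(\hat h,\frac12)$ for $s\ge2$. By \eqref{drift},
$$(\pa_s+\beta\pa_y)\log\theta=1-2\alpha k-\sigma+\frac\beta y\Big(2k+\frac1{2(\sqrt y-1)}\Big)\ge1-\sigma+\frac\alpha{4\sqrt y}.$$
The corresponding derivative of $\log E$ is $1+\frac{J\theta}{1+\theta}$ times this quantity, and $|\Delta_dE|\le C_Jy^{-2}E$. Therefore
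\begin{equation}\label{barrierE}
\Dc_dE\ge\Big[1+\Big(\frac J8-1\Big)\hat h+\frac\alpha{8\sqrt y}\Big]E>(1+3C_0\hat h)E+C_0hy^{-2}\qquad\text{for }y\ge R.
\end{equation}

For $y\le R$, Proposition \ref{prop:inner} gives $\vep=A(\nu y^{2k}-\phi_k)+o(A)$, and $|\nu y^{2k}-\phi_k|\le CR^{2k-2}$. After increasing $R$ and then $s_1$, we get $|\vep(y,s)|<E(R,s)$ for $y\le R$ and $s\ge s_1$. Choose $K$ so that $|\vep|<\psi$ for $y\ge R$ at time $s_1$.

We claim that $|\vep|<E+\psi$ for $y\ge R$ and $s\ge s_1$. Otherwise there is a first contact point, with $R<y<\infty$. As $E+\psi$ increases in $y$, we have $|\Mc\vep|\le E+\psi$ at that point. We also have
$$\min(1,E+\psi)(E+\psi)\le\min(1,E)E+2\psi\le\hat hE+2\psi.$$
Hence \eqref{eq:eps}, \eqref{psi} and \eqref{barrierE} give
$$|\Dc_d\,\vep|\le(1+3C_0\hat h)E+(1+4C_0)\psi+C_0hy^{-2}<\Dc_d(E+\psi),$$
which is impossible at a first contact. This proves the claim. For every $h_0>0$ we deduce
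$$\limsup_{s\to\infty}\ \sup_{h\le h_0}|\vep|\le\eta\,h_0(1+h_0)^J.$$
Since $\eta$ is arbitrary, the proposition follows.
\end{proof}

\subsection{The outer region}
In this subsection $F$ is either $F_k$ or $0$, and $Q=\Mc F$. We first solve the problem without diffusion. For $X>0$ and $0\le\tau\le1$, set
$$x^d=X^d\big(1-\tau Q(X)\big),\qquad U(x,\tau)=\frac{F(X)}{1-\tau F(X)},\qquad B(x,\tau)=\frac{X^dQ(X)}{d\,x^{d-1}}.$$
Since $\pa_X(x^d)=dX^{d-1}(1-\tau F(X))>0$, the functions $X,U,B$ are smooth in $(x,\tau)\in(0,\infty)\times[0,1]$. They satisfy $X_\tau=BX_x$ and $U_\tau=BU_x+U^2$. For $F=F_k$ and $Z=Z(X)$ we have $x^{2k}=Z(1-\tau+Z)^{2k/d}$ and $1/U=1-\tau+\nu Z$, so that
\begin{equation}\label{Uself}
U(x,\tau)=\frac1{1-\tau}F_k\Big(\frac x{(1-\tau)^{1/\gamma}}\Big).
\end{equation}

\begin{proposition}[Continuation up to the blowup time]\label{prop:outer}
Let $t_n\to T$ and $\lambda_n>0$ be such that $\mu_n=\sqrt{T-t_n}/\lambda_n\to0$. Define
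$$u_n(x,\tau)=(T-t_n)\,u\big(\lambda_nx,\,t_n+\tau(T-t_n)\big).$$
If $u_n(\cdot,0)\to F$ locally uniformly in $(0,\infty)$, then $u_n\to U$ uniformly on $I\times[0,1)$ for each compact interval $I\subset(0,\infty)$.
\end{proposition}
\begin{proof}
Let $m_n=\int_0^xu_n\zeta^{d-1}d\zeta$, $B_n=m_n/x^{d-1}$ and $\Pc=\pa_\tau-\mu_n^2\Delta_d-B_n\pa_x$. Then $\Pc u_n=u_n^2$ and $0\le u_n\le M/(1-\tau)$. Choose $0<X_1<X_2$ such that $X(I\times[0,1])\subset(X_1,X_2)$, and let
$$\Omega=\{(x,\tau):\ X_1\le X(x,\tau)\le X_2,\ 0\le\tau<1\}.$$

\emph{Step 1: the drift.} By dominated convergence, $d\,m_n(X,0)\to X^dQ(X)$ locally uniformly. By \eqref{path}, the rescaled particle path $x_n(\tau;X)$ starting from $X\in[X_1/2,2X_2]$ satisfies
$$|x_n^d-X^d+d\,\tau\,m_n(X,0)|\le C\mu_n,\qquad|m_n(x_n,\tau)-m_n(X,0)|\le C\mu_n(1-\tau)^{-1/2}.$$
So for large $n$ each $(x,\tau)\in\Omega$ lies on such a path, whose starting point is $X(x,\tau)+o(1)$ uniformly. It follows that there is $\delta_n\to0$, with $\delta_n\ge\mu_n$, such that
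$$|B_n-B|\le\delta_n(1-\tau)^{-1/2}\quad\text{in }\Omega.$$
Hence, for some $C_1$, the difference $\vep=u_n-U$ satisfies in $\Omega$
\begin{equation}\label{eq:outer}
|\Pc\vep|\le(u_n+U)|\vep|+\frac{C_1\delta_n}{\sqrt{1-\tau}},\qquad|\vep|\le u_n+U\le C_1\min\Big(1+|\vep|,\frac1{1-\tau}\Big).
\end{equation}

\emph{Step 2: a barrier for the lateral boundary.} Let $\Phi_0$ be a smooth function equal to $-1$ on $X(I\times[0,1])$ and to $1$ at $X_1$ and $X_2$. For $K$ large, independent of $n$, Step 1 shows that
$$\Phi=\Phi_0(X)+K\delta_n\big(1-\sqrt{1-\tau}\big)\qquad\text{satisfies}\qquad\Pc\Phi\ge\delta_n(1-\tau)^{-1/2}.$$
Fix an integer $j\ge2C_1$ and put $E_2=C_1(1-\tau)^{-j}\Phi_+^{2j+2}$. Then
$$\Pc E_2\ge\frac j{1-\tau}E_2+(2j+2)\,C_1\frac{\Phi_+^{2j}}{(1-\tau)^j}\Big[\frac{\delta_n\Phi_+}{\sqrt{1-\tau}}-C\mu_n^2\Big].$$
The bracket is negative only where $\Phi_+\le C\sqrt{1-\tau}$, and there its prefactor is bounded. Thus
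$$\Pc E_2\ge\frac{2C_1}{1-\tau}E_2-C\mu_n^2.$$
Moreover, $E_2\ge|\vep|$ on the lateral boundary of $\Omega$, and $E_2=0$ on $I\times[0,1)$ for large $n$.

\emph{Step 3: comparison.} Let $\eta_n=\sqrt{\delta_n}+\sup_{[X_1,X_2]}|\vep(\cdot,0)|$ and $E_1=\eta_ne^{4C_1\tau}(2-\sqrt{1-\tau})$. For large $n$,
$$E_1\le\frac12,\qquad\Pc E_1\ge4C_1E_1+\frac{\eta_n}{2\sqrt{1-\tau}}.$$
Consider a first point where $|\vep|=E_1+E_2$. It does not lie on the parabolic boundary of $\Omega$. By \eqref{eq:outer}, the term $(u_n+U)|\vep|$ is at most $4C_1E_1$ if $E_2\le E_1$, and at most $2C_1E_2/(1-\tau)$ otherwise. In both cases $|\Pc\vep|<\Pc(E_1+E_2)$ for large $n$, which is impossible. Hence $|\vep|\le E_1\le C\eta_n\to0$ on $I\times[0,1)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:1}}
Let $W$ be the limit given by Proposition \ref{prop:conv}.

\smallskip\noindent\emph{Case $W\equiv1$.} Propositions \ref{prop:inner} and \ref{prop:mid} give (i), together with the sign and the value of $\kappa$. To prove (ii), put
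$$\lambda(t)=\sqrt{T-t}\,A^{-1/2k}=(T-t)^{1/\gamma}\omega(0,t)^{-1/2k},$$
which decreases to $0$ as $t\to T$. Let $(r_n,t_n')\to(0,T)$. Passing to subsequences, we distinguish two cases. In both we use that, by \eqref{est:F}, multiplying $\xi$ by $1+o(1)$ multiplies $F(\xi)$ by $1+o(1)$.

If $r_n\le\lambda(t_n')$, then $\omega(r_n,t_n')\sim\omega(0,t_n')$, and \eqref{macro} follows from Proposition \ref{prop:mid}.

If $r_n>\lambda(t_n')$, define $t_n<t_n'$ by $\lambda(t_n)=r_n$. By Proposition \ref{prop:mid}, Proposition \ref{prop:outer} applies with $\lambda_n=r_n$ and $F=F_k$. Since $U(1,\tau)$ is bounded below, \eqref{Uself} gives
$$u(r_n,t_n')=\frac{1+o(1)}{T-t_n'}\,F_k\Big(\frac{(T-t_n)^{1/\gamma}}{(T-t_n')^{1/\gamma}}\Big).$$
Here $(T-t_n)^{1/\gamma}=r_n\,\omega(0,t_n)^{1/2k}$. Also $\omega(0,t_n)\sim\omega(r_n,t_n')$, because $T-t_n'\le r_n^2$ and, for $k=\ell$, $\log r_n^2\sim\log(T-t_n)$. This proves (ii).

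By (ii), $u\le Cr^{-\gamma}|\log r|$ near $(0,T)$. So the origin is an isolated blowup point, and $m$ is bounded near it since $\gamma<d$. Parabolic estimates give the limit $u^*$. Letting $t\to T$ in \eqref{macro} and using $F_k\sim\nu^{-1}\xi^{-\gamma}$, we obtain (iii).

\smallskip\noindent\emph{Case $W\not\equiv1$.} Then $W(y)\to0$ as $y\to\infty$, by \eqref{decayW}. We claim that for some $K$ and all $t_0$ close to $T$,
$$(T-t_0)\,u\big(K\sqrt{T-t_0},\,t\big)\le1\qquad\text{for }t_0\le t<T.$$
If not, we can choose $t_n\to T$ such that the bound fails for $(K,t_0)=(n,t_n)$, while $|w-W|\le1/n$ on $[0,n^2]$ at time $t_n$. This contradicts Proposition \ref{prop:outer} with $\lambda_n=n\sqrt{T-t_n}$ and $F=0$. The claim and the type I bound give
\begin{equation}\label{upperA}
u(r,t)\le\frac C{T-t+r^2}\qquad\text{for }r\le r_0\text{ and }t\text{ close to }T,
\end{equation}
with some $r_0>0$. So the origin is an isolated blowup point, and $u^*$ exists as before.

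If $W\equiv0$, then \eqref{upperA} shows that $(T-t)u\le1/2$ for $r\le r_0$ and $t$ close to $T$. The maximum principle in the ball of radius $r_0$ gives first $u\le C(T-t)^{-1/2}$, and then $u\le C$. This contradicts the assumption that the origin is a blowup point. Hence $W=W_c$ with $c$ admissible.

By \eqref{upperA} and parabolic estimates, the family $\lambda^2u(\lambda r,T+\lambda^2t)$ is precompact in $C_{\rm loc}(\{r>0,\ t\le0\})$ as $\lambda\to0$. On $\{t<0\}$ it converges locally uniformly to $|t|^{-1}W(r/\sqrt{|t|})$. The convergence is therefore uniform on the compact set $\{r^2+|t|=1,\ t\le0\}$. The limit is continuous and positive on this set by \eqref{decayW}. This is (A), with $L=L_c$.

\smallskip\noindent\emph{Finite mass.} If $u_0\in L^1$, then $m$ is bounded. For each $r_0>0$, equation \eqref{eq:m} has bounded coefficients in $\{r\ge r_0/2\}$, so $u=m_r/r^{d-1}$ is bounded for $r\ge r_0$. In case (B) we have $\omega(r,t)\ge\omega(0,t)$ near $(0,T)$, so \eqref{macro} gives $w\le2F_k(\xi)$ there. These two facts show that $w$ is uniformly small when $\xi$ and $s$ are large. With Proposition \ref{prop:mid}, this proves \eqref{global}. \qed

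\section{Bootstrap regime and existence of flat solutions}\label{sec:exist}

We fix $k\ge\ell$ and take $T=1$ in \eqref{def:w}, so that $w(\cdot,0)=u_0$. We decompose
$$q=-a(s)\varphi_k+q_-+q_+,$$
where $q_-$ and $q_+$ are the projections of $q$ on the modes $j<k$ and $j>k$.

The constants are chosen in the following order. First take $N\ge2k+2$ and $R$ as in Lemma \ref{lem:poly}, with $M=2$, $R_0=0$ and $\Gamma=2\alpha k+\|\varphi_k\|^{-1}$, and such that $\phi_k\ge2$ on $[R,\infty)$. Next take $\delta\in(0,\frac14)$ small, and finally $a_0$ small. The constants $C$ below do not depend on $\delta$ or $a_0$.

\subsection{Bootstrap regime}

\begin{definition}[Bootstrap regime]
The solution is in $\Sc$ at time $s$ if
$$0<a\le2a_0,\qquad\|q_-\|\le3\delta a,\qquad\|q_+\|\le\delta a,\qquad|p+a\phi_k|\le a\ \text{ on }[0,R].$$
\end{definition}

We consider the data \eqref{data} with $g\in\Gc$ and $\cb$ in the ellipsoid $D=\{\cb:\|\sum c_j\varphi_j\|\le2\delta\}$. Since $a_0r_*^{2k}=1/r_*$ is small, we have $u_0\ge0$ everywhere and $u_0\le1$ for $r\ge R$. For $y\ge r_*$ we have $1\le a_0y^{2k+1}$, and so
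\begin{equation}\label{init}
\Big|p(y,0)+a_0\Big(\phi_k+\sum_{j<k}c_j\phi_j\Big)\Big|\le\frac{Ca_0}{r_*}\yj^{2k+2}\qquad\text{for all }y\ge0.
\end{equation}
Applying $\Mc$, we get at $s=0$
\begin{equation}\label{init2}
a=a_0+o(a_0),\qquad q_-=-a_0\sum_{j<k}c_j\varphi_j+o(a_0),\qquad\|q_+\|=o(a_0),
\end{equation}
as $a_0\to0$, uniformly in $g$ and $\cb$. Thus the solution starts in $\Sc$, with strict inequalities.

\begin{proposition}[Reduction to a finite dimensional problem]\label{prop:boot}
If the solution is in $\Sc$ on $[0,s_1]$, then on this interval:
\begin{itemize}
\item[(i)] $-1\le p,q\le Ca_0$ and $|p|+|q|\le Ca\yj^N$;
\item[(ii)] $a'=(1-2\alpha k)a+O(a^2)$ and $a'\le-a^2/C$;
\item[(iii)] $\|q_+\|\le\delta a/2$, and $|p+a\phi_k|\le a/2$ on $[0,R]$;
\item[(iv)] $(\|q_-\|/a)'>0$ whenever $\|q_-\|\ge\delta a/2$.
\end{itemize}
In particular, the solution can leave $\Sc$ only through $\|q_-\|=3\delta a$.
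\end{proposition}
\begin{proof}
(i) We have $p(R,s)\le a(1-\phi_k(R))<0$, and $p(\cdot,0)\le0$ on $[R,\infty)$. The maximum principle for $\Dc_dp=wp$ gives $p\le0$ for $y\ge R$. Also $|p|\le Ca$ for $y\le R$. Hence $-1\le p,q\le Ca_0$, so that $|p|\le1$ and $\alpha y/2\le\beta\le y/2$. Projecting \eqref{eq:q} on $\varphi_k$ gives
$$|a'|\le(2\alpha k-1)a+\|q\|/\|\varphi_k\|\le\Gamma a.$$
Now Lemma \ref{lem:poly}, applied to a multiple of $a$, and \eqref{init} give the polynomial bound.

(ii) By (i), $|pq|\le Ca^2\yj^{2N}$. This gives the first statement, and also the second one when $k>\ell$. Let $k=\ell$. By \eqref{eq:q} and an integration by parts, $\langle pq,\varphi_\ell\rangle=\langle q^2,P\rangle$ for a fixed polynomial $P$, and $\langle\varphi_\ell^2,P\rangle=b_\ell\|\varphi_\ell\|^2$. Since $\|q+a\varphi_\ell\|\le4\delta a$ and $|q-a\varphi_\ell|\le Ca\yj^N$, we obtain $a'=-(b_\ell+O(\delta))a^2$. We conclude by \eqref{bell}.

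(iii), (iv) The spectral gaps of $H$, the bound $\|pq\|\le Ca^2$ and (ii) give
$$\Big(\frac{\|q_-\|}a\Big)'\ge2\alpha\frac{\|q_-\|}a-Ca,\qquad\Big(\frac{\|q_+\|}a\Big)'\le-2\alpha\frac{\|q_+\|}a+Ca,$$
wherever the norm in question is nonzero. With \eqref{init2}, this proves (iv) and the bound on $q_+$.

It remains to bound $f=p+a\phi_k$ on $[0,R]$. We have
$$\Dc_df-f=p^2+\big(a'-(1-2\alpha k)a\big)\phi_k-\frac adqy\phi_k'=O(a_0^2\yj^{2N}),$$
and $|f(y,0)|\le C\delta a_0\yj^{2N}$ by \eqref{init}. For $s\le1$, comparison with a multiple of $e^{Cs}\yj^{2N}$ gives $|f|\le C\delta a$ on $[0,R]$. For $s\ge1$ we use $\Mc f=q_-+q_+$, which satisfies
$$(\pa_s+H-1)\Mc f=O(a^2\yj^{2N}),\qquad\|\Mc f\|\le4\delta a.$$
Interior estimates and $|a'|\le\Gamma a$ bound $\Mc f$ in $C^1([0,R])$ by $C(\delta a+a^2)$. So again $|f|\le C\delta a$ on $[0,R]$. Taking $\delta$ small gives (iii).

Finally, $a(0)e^{-\Gamma s}\le a\le a(0)<2a_0$, and the solution continues to exist while $w\le2$. This proves the last assertion.
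\end{proof}

\subsection{Proof of Theorem \ref{th:2}}\

\smallskip\noindent\emph{Step 1: a trapped solution.} Fix $g\in\Gc$. For $\cb\in D$, let $s_*(\cb)$ be the first time $s\ge0$ at which $\|q_-\|\ge\delta a$. By Proposition \ref{prop:boot}, the solution is in $\Sc$ up to that time and slightly beyond. Suppose that $s_*$ is finite on all of $D$. By (iv) and continuous dependence on the data, $s_*$ is continuous. Hence
$$\cb\mapsto-q_-(s_*)/\|q_-(s_*)\|$$
is a continuous map from $D$ to the unit sphere of $\operatorname{span}(\varphi_0,\dots,\varphi_{k-1})$. On $\pa D$ we have $s_*=0$ by \eqref{init2}, and the map is uniformly close to the homeomorphism $\cb\mapsto\sum c_j\varphi_j/(2\delta)$. This contradicts Brouwer's theorem. So for some $\cb\in D$ the solution stays in $\Sc$ for all $s\ge0$.

For this solution, (ii) gives $a\to0$, and (i) gives $w\le2$ and $w\to1$ locally uniformly. Thus $u$ has a type I blowup at $T=1$. It has finite mass, so the origin is its only blowup point and alternative (B) of Theorem \ref{th:1} holds. Since $\|q+a\varphi_k\|\le4\delta a$, the component of $q/\|q\|$ along $\varphi_k$ does not tend to zero. By Proposition \ref{prop:inner}, the order is $k$.

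\smallskip\noindent\emph{Step 2: Lipschitz dependence.} We use a cone argument. Let $q^1,q^2$ be two solutions that stay in $\Sc$ for all $s\ge0$, with data $(g^i,\cb^i)\in\Gc\times D$. By \eqref{eq:q}, their difference $\tilde q$ solves
$$\tilde q_s=(1-H)\tilde q+\Nc\tilde q,\qquad\Nc f=Sf+\frac1{2d}y\pa_y(Sf),\qquad S=q^1+q^2.$$
Put $\eta=a_0^{1/N}$. By (i), $S\le Ca_0$ and $|S|+|yS_y|\le C\min(1,a_0\yj^N)\le C\eta\yj$. Integration by parts and \eqref{hardy} give
$$\langle\Nc f,f\rangle=\int_0^\infty\Big[\frac{3d-2}{4d}S+\frac{yS_y}{4d}+\frac\alpha{4d}y^2S\Big]f^2\rho\,dy\le C\eta\big(\|f\|^2+\langle Hf,f\rangle\big).$$
If $P$ lies in the span of the modes $j<k$, then $|\langle\Nc P,f\rangle|+|\langle\Nc f,P\rangle|\le C\eta\|P\|\|f\|$. Let $n_-$ and $n_+$ be the norms of the projections of $\tilde q$ on the modes $j<k$ and $j\ge k$. Wherever the norm being differentiated is nonzero, we obtain
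$$n_-'\ge(1-2\alpha k+2\alpha)n_--C\eta(n_-+n_+),\qquad n_+'\le(1-2\alpha k)n_++C\eta(n_-+n_+).$$
Suppose that $n_-(0)>n_+(0)$. For small $\eta$ the inequality $n_->n_+$ then persists, and $n_-(s)\ge n_-(0)e^{(1-2\alpha k+\alpha)s}$. But (i) and (ii) give $\|\tilde q(s)\|\le Ce^{(1-2\alpha k+Ca_0)s}$, a contradiction. Hence $n_-(0)\le n_+(0)$.

By \eqref{data}, in $L^2_\rho$ we have
$$\tilde q(0)=\Mc(g^1-g^2)-a_0\sum_{j<k}(c_j^1-c_j^2)\varphi_j+O\big(a_0|\cb^1-\cb^2|/r_*\big).$$
The inequality $n_-(0)\le n_+(0)$ therefore yields
$$a_0|\cb^1-\cb^2|\le C\|g^1-g^2\|_{L^\infty}.$$
So the parameter found in Step 1 is unique and depends on $g$ in a Lipschitz way. Since $\Gc$ contains functions in $C_c^\infty(\Rb^d)$, the proof is complete. \qed

\end{document}
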